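\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ula}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\uem}{{\boldsymbol{\emptyset}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cont}{\operatorname{cont}}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\newtheorem{abs}[Th]{\bfseries}

\begin{document}

\title{Uglov multipartitions and periodic abaci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
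We describe the Uglov multipartitions, for every level and every multicharge, by two explicit non-recursive conditions on their abaci. Kleshchev multipartitions are a special case. We then prove the Dipper--James--Murphy conjecture for all multicharges: for any prescribed additive refinement of the dominance order, each Uglov multipartition is the leading term, with coefficient one, of a monomial in the divided powers. This yields an LLT algorithm for an arbitrary multicharge. We also show that the leading term cannot in general be made to dominate all the other terms.
\end{abstract}

\section{Introduction}

By a theorem of Ariki \cite{A}, conjectured in level one by Lascoux, Leclerc and Thibon \cite{LLT}, the decomposition numbers of a complex Ariki--Koike algebra at an $e$-th root of unity are read off from the canonical basis of an irreducible highest weight $\widehat{\mathfrak{sl}}_e$-module. Such a module has many realizations in Fock spaces, indexed by multicharges $\bs=(s_1,\dots,s_l)\in\ZZ^l$. Each realization labels the canonical basis, and hence the simple modules, by a set of $l$-partitions, the Uglov $l$-partitions \cite{JMMO,FLOTW,Ug,GJ}. For $s_1\gg\dots\gg s_l$ one obtains the Kleshchev $l$-partitions of \cite{AM}, up to conjugation. These sets are defined recursively through a crystal graph, and two questions about them have been studied for a long time.

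The first is to recognize an Uglov $l$-partition directly. Closed answers are known in particular cases:
\begin{itemize}
\item for $s_1\le\dots\le s_l\le s_1+e$, by Foda, Leclerc, Okado, Thibon and Welsh \cite{FLOTW} (the FLOTW case);
\item for Kleshchev bipartitions, by Ariki, Kreiman and Tsuchioka \cite{AKT};
\item for Kleshchev $l$-partitions with $e=2$, by Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIM}.
\end{itemize}
In general there are algorithms based on crystal isomorphisms \cite{JL1,Ge1} (see also \cite{JL3}), and there is Jacon's theorem \cite{J18} that the Uglov $l$-partitions are the \emph{staggered} ones. This last description avoids the crystal, but it is recursive in the rank.

The second question is a conjecture of Dipper, James and Murphy \cite{DJM}, extended to higher levels by Graham and Lehrer \cite{GL}. It predicts that the labels of the simple modules are exactly the maximal terms of the vectors $f_{i_n}\cdots f_{i_1}\uem$ of the Fock space. For Kleshchev $l$-partitions it was proved in \cite{AJ} when $l=2$, in \cite{Hu} when $e=\infty$, and in \cite{J18} in general. The FLOTW analogue is in \cite{J04}. Jacon asked in \cite{J18} whether it holds for every multicharge, and proved this for $l=2$ in \cite{J19}. To our knowledge the question has remained open for $l\ge3$.

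In this paper we answer both questions for all $e\ge2$, all $l$ and all $\bs$. Theorem \ref{main1} says that an $l$-partition is Uglov if and only if it has no period and the lengths of its diagonals satisfy an explicit family of linear inequalities. These conditions extend the two FLOTW conditions. The proof uses no crystal isomorphism, and it gives the main theorem of \cite{J18} on the way. Theorem \ref{main2} establishes the conjecture in a stronger form: the order may be prescribed to be \emph{any} additive refinement of the dominance order, and the leading coefficient is $1$. We deduce an LLT algorithm for every multicharge (Corollary \ref{llt}). Finally, one would like the leading term to dominate all the others, as it does in level one \cite{LLT}. Proposition \ref{counter} shows that this is false for every $e$, even for Kleshchev multipartitions.

The proofs borrow several ideas. Periodically extended abaci are a known tool (see for instance \cite{Ge2}). Periods come from \cite{JL2}, and their absence from Uglov multipartitions is already used in \cite{J18}. Our \emph{frames} are periodic versions of the defining chains of standard monomial theory \cite{LS,Li2}, and we modify them by a form of Deodhar's lifting property \cite{De}. To pass from a frame to a monomial, we use an analogue of Littelmann's root operators \cite{Li1} in the continuous form, the Pitman transform, whose relation with minors was studied by Biane, Bougerol and O'Connell \cite{BBO}. Everything we need about these tools is proved below.

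Sections 2 and 3 contain the definitions, and Section 4 states the two theorems. Threads and frames are introduced in Section 5, and the first theorem is proved in Section 6. Section 7 develops the piecewise linear constructions from which the second theorem is deduced in Section 8. The LLT algorithm and the counterexample occupy the last section.

\section{Periodic abaci}

Throughout the paper we fix integers $e\ge2$ and $l\ge1$ and a multicharge $\bs\in\ZZ^l$. In this section we translate the combinatorics of nodes into the language of abaci.

\subsection{Partitions and abaci}

\begin{abs}
An \emph{abacus} is a subset $A$ of $\ZZ$ which contains all sufficiently small integers and no sufficiently large integer. Its elements are its \emph{beads} and the other integers are its \emph{holes}. Put
\[
r_A(x)=\#\{y\in A\mid y\ge x\}.
\]
The \emph{charge} of $A$ is the integer $k$ such that $r_A(x)=k-x$ for $x\ll0$. Then $o_A(x):=r_A(x)-(k-x)$ is the number of holes smaller than $x$.

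We identify partitions with abaci of charge $k$ by $\nu\mapsto\{\nu_a-a+k\mid a\ge1\}$. The node of $\nu$ in row $a$ and column $b$ has \emph{content} $b-a+k$, and its \emph{residue} is its content modulo $e$. The empty partition gives $O_k=\{x\mid x<k\}$, and we write $\rho_k(x)=r_{O_k}(x)=\max(k-x,0)$. The number of nodes of $A$ of content $x$ is $r_A(x)-\rho_k(x)$. The beads having a hole to their left are the contents of the last nodes of the non-empty rows.

For abaci of the same charge we write $A\le B$ if $r_A\le r_B$. This is the inclusion of Young diagrams, and it should not be confused with the inclusion of abaci. Two abaci are \emph{nested} if one is a subset of the other. The smaller one then has the smaller charge, and they are equal if their charges are equal.
\end{abs}

\begin{abs}\label{pi}
An integer $x$ is \emph{addable} for $A$ if $x-1\in A$ and $x\notin A$, and \emph{removable} if $x\in A$ and $x-1\notin A$. This means that the partition has an addable, respectively removable, node of content $x$. Let $\pi_x^+$ add this node if $x$ is addable, and let $\pi_x^-$ remove it if $x$ is removable. In all other cases these operators act trivially. They change $r_A$ only at $x$, where
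\begin{equation}\label{eqpi}
r_{\pi_x^+A}(x)=\min\bigl(r_A(x-1),\,r_A(x+1)+1\bigr),\qquad
r_{\pi_x^-A}(x)=\max\bigl(r_A(x-1)-1,\,r_A(x+1)\bigr).
\end{equation}
Inspection of the four subsets of $\{x-1,x\}$ gives two facts. The operators $\pi_x^\pm$ preserve the inclusion of abaci. If two abaci are nested, then $x$ cannot be addable for one and removable for the other.
\end{abs}

\subsection{Multipartitions and signatures}

\begin{abs}
Let $\ula=(\lambda^1,\dots,\lambda^l)$ be an $l$-partition. Its \emph{rank} is its number of nodes. Extend the indices to all $c\in\ZZ$ by $\lambda^{c+l}=\lambda^c$ and $s_{c+l}=s_c+e$. Let $A_c$ be the abacus of $\lambda^c$ with charge $s_c$, and put $r_c=r_{A_c}$. Thus
\[
A_{c+l}=A_c+e .
\]
We call $(A_c)_{c\in\ZZ}$ the \emph{periodic abacus} of $\ula$, and we picture $A_c$ as a horizontal \emph{runner} lying above $A_{c+1}$. A \emph{cell} is a class of pairs $(x,c)\in\ZZ^2$ modulo translation by $(e,l)$. A node of content $x$ in $\lambda^c$ lies in the cell of $(x,c)$.
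\end{abs}

\begin{abs}
Let $x\in\ZZ$. Read the runners from top to bottom, writing $\sA$ when $x$ is addable, $\sR$ when $x$ is removable, and nothing otherwise. The resulting finite word depends only on the residue $j$ of $x$. It is the \emph{$j$-signature} of $\ula$. It lists the addable and removable nodes of residue $j$ (the \emph{$j$-nodes}) of $(\lambda^1,\dots,\lambda^l)$ by decreasing content and, for equal contents, by increasing component. So it is the word $w_j(\ula)$ of \cite{J18} read backwards.

A removable node is \emph{free} if its letter is not immediately followed by $\sR$. An addable node is \emph{free} if its letter is not immediately preceded by $\sA$.
\end{abs}

\section{Uglov multipartitions and the Fock space}

We recall the two recursive definitions, with the conventions of \cite{GJ,J18}, and introduce the orders that we shall use.

\subsection{Uglov and staggered multipartitions}

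\begin{Def}
Delete factors $\sA\sR$ repeatedly from the $j$-signature until a word $\sR^q\sA^p$ remains. If $q>0$, the node of the last remaining $\sR$ is \emph{good}. An $l$-partition is \emph{Uglov} if it can be reduced to the empty $l$-partition $\uem$ by successive removals of good nodes.
\end{Def}

\begin{Def}[\cite{J18}]
If the $j$-signature begins with $\sR$, the removal of all the nodes in its maximal initial run of letters $\sR$ is a \emph{staggered step}. An $l$-partition is \emph{staggered} if it can be reduced to $\uem$ by staggered steps.
\end{Def}

\begin{Rem}\label{free}
The letter of a good node is not immediately preceded by $\sA$, since it would be deleted. It is not immediately followed by $\sR$, since that letter would also remain. So a good node is free, and after its removal it is a free addable node. Likewise, a staggered step is a sequence of removals of free nodes, from the last to the first. It is undone by additions of free nodes, from the first to the last.
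\end{Rem}

\subsection{The Fock space}

\begin{abs}\label{fock}
The Fock space is the $\QQ$-vector space with basis the $l$-partitions. For $j\in\ZZ/e\ZZ$, the operator $f_j$ sends $\ula$ to the sum of the $l$-partitions obtained by adding one $j$-node. The divided power $f_j^{(a)}=f_j^a/a!$ sends it to the sum of those obtained by adding $a$ addable $j$-nodes. A \emph{monomial} is a vector $f_{j_M}^{(a_M)}\cdots f_{j_1}^{(a_1)}\uem$. Let $V_n$ be the span of the monomials of rank $n$. The only external result used in the proofs of the two main theorems is the following (\cite{JMMO,FLOTW}, see \cite[Ch.~6]{GJ}):
\begin{equation}\label{dim}
\dim V_n\text{ is the number of Uglov $l$-partitions of rank }n.
\end{equation}
\end{abs}

\subsection{Orders on multipartitions}

\begin{abs}\label{dom}
Put $N_\ula(x,c)=\sum_{i\le c}(r_i(x)-\rho_{s_i}(x))$. This is the number of nodes of content $x$ on runner $c$ or above. For $l$-partitions of the same rank, write $\umu\unlhd_\bs\ula$ if $N_\umu\le N_\ula$. Up to conventions, this is the \emph{dominance order} attached to $\bs$ in \cite{We,Bo}.

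A \emph{weighting} is a map $d:\ZZ^2\to\RR$ such that
\[
d(x+e,c+l)=d(x,c)\quad\text{and}\quad d(x,c)>d(x,c+1)\qquad\text{for all }x,c.
\]
An example is $d(x,c)=lx-ec$. We write $d(\ula)$ for the sum, over the nodes of $(\lambda^1,\dots,\lambda^l)$, of the values of $d$ on their cells.

If $\umu\lhd_\bs\ula$, then $\umu$ and $\ula$ have the same number of nodes of each residue, and summation by parts gives
\[
d(\ula)-d(\umu)=\sum_{\text{cells}}(N_\ula-N_\umu)(x,c)\,\bigl(d(x,c)-d(x,c+1)\bigr)>0 .
\]
Conversely, suppose that $\umu$ and $\ula$ have the same rank and that $d(\umu)\le d(\ula)$ for every weighting $d$. Then $\umu\unlhd_\bs\ula$. Indeed, for fixed $(x_0,c_0)$, add $\varepsilon(lx-ec)$ to the indicator function of the cells $(x_0,i)$ with $i\le c_0$, and let $\varepsilon>0$ tend to $0$.
\end{abs}

\begin{abs}\label{lex}
List the cells by means of a bijection $\iota$ onto $\ZZ$ such that $\iota(x,c)<\iota(x-1,c)$ and $\iota(x,c)<\iota(x,c+1)$. Write $\umu\prec\ula$ if, at the first cell where the periodic abaci differ, the bead belongs to $\ula$. Then $\ula$ has one more node than $\umu$ in this cell, and as many nodes as $\umu$ in each earlier cell. So in any rank at most $n$, the total order $\prec$ is the one given by the weighting $(n+1)^{-\iota}$.

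For $\iota(x,c)=c-lx$ $(1\le c\le l)$ we denote this order by $\prec_\bs$. When $l=2$ it is the order of \cite{J19}. When $s_1\gg\dots\gg s_l$ it is the usual lexicographic order, which refines the usual dominance order.
\end{abs}

\section{The main results}

\subsection{A non-recursive characterization}

\begin{Def}
Let $k,y,c\in\ZZ$. A \emph{$k$-zigzag from $(y,c)$} is a sequence of integers $(y_c,\dots,y_q)$, with $q\ge c$ and $y_c=y$, such that
\[
(s_i-k)(y_i-y_{i+1})\ge0\qquad(c\le i<q).
\]
Its \emph{score} for $\ula$ is
\[
\sum_{i=c}^{q-1}\bigl(r_i(y_i)-r_i(y_{i+1})\bigr)+\max(k-y_q,0).
\]
\end{Def}

A zigzag goes down the periodic abacus. It moves left on the runners of charge greater than $k$, right on those of charge less than $k$, and in either direction on those of charge $k$. Each bead passed counts $+1$ when moving right and $-1$ when moving left.

\begin{Def}\label{period}
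A \emph{period} of $\ula$ is a sequence of $e$ non-empty rows, lying in components $1\le c_1\le\dots\le c_e\le l$, whose last nodes have contents $x+1,\dots,x+e$ in this order, for some $x$.
\end{Def}

Equivalently, a period is a non-decreasing map $c:\ZZ\to\ZZ$, with $c(x+e)=c(x)+l$, such that each $x$ is a bead of $A_{c(x)}$ having a hole to its left. Indeed, for such a map the integers $x$ with $1\le c(x)\le l$ are $e$ consecutive integers.

\begin{Th}\label{main1}
For an $l$-partition $\ula$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\ula$ is Uglov.
\item[(b)] $\ula$ is staggered.
\item[(c)] $\ula$ satisfies the two conditions
\begin{itemize}
\item[\rm(Z)] for $1\le p\le l$ and $y\in\ZZ$, every $s_p$-zigzag from $(y,p+1)$ has score at most $r_p(y)$;
\item[\rm(P)] $\ula$ has no period.
\end{itemize}
\end{enumerate}
Moreover, the set of Uglov $l$-partitions is stable under the addition and the removal of any free node.
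\end{Th}

The equivalence of (a) and (b) is the main theorem of \cite{J18}. By periodicity, condition (Z) for $1\le p\le l$ implies it for all $p\in\ZZ$.

\begin{exa}
If $s_{p+1}\ge s_p$, the zigzags $(y,y')$ with $y'\ll0$ give $r_{p+1}\le r_p+s_{p+1}-s_p$. This says that $\lambda^p_a\ge\lambda^{p+1}_{a+s_{p+1}-s_p}$ for all $a$, which are the inequalities of \cite{FLOTW}.

Now take $e=3$, $\bs=(0,1,0)$ and $\ula=((1),(1),(1))$. There is no period. We have $A_1=A_3=\{0,-2,-3,\dots\}$ and $A_2=\{1,-1,-2,\dots\}$. The $0$-zigzag $(y_2,y_3,y_4)=(1,0,1)$ has score $1$, whereas $r_1(1)=0$. So $\ula$ is not Uglov.
\end{exa}

\subsection{The Dipper--James--Murphy conjecture for all multicharges}

\begin{Th}\label{main2}
For an $l$-partition $\ula$ of rank $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\ula$ is Uglov.
\item[(b)] For every weighting $d$ there is a monomial of the form
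\[
f_{j_M}^{(a_M)}\cdots f_{j_1}^{(a_1)}\uem=\ula+\sum_{d(\umu)<d(\ula)}n_\umu\,\umu .
\]
\item[(c)] There are residues $i_1,\dots,i_n$ such that $\ula$ occurs in $f_{i_n}\cdots f_{i_1}\uem$ and no $\umu\rhd_\bs\ula$ does.
\end{enumerate}
In particular, $\ula$ is Uglov if and only if it is the greatest term for $\prec_\bs$ of some vector $f_{i_n}\cdots f_{i_1}\uem$.
\end{Th}

The main point is (a)$\Rightarrow$(b). The implication (c)$\Rightarrow$(a) is known in substance, through the triangularity of canonical bases \cite{Ug,We}. We include a short proof.

\subsection{The strategy of the proofs}

\begin{itemize}
\item We show that $\ula$ is Uglov exactly when each runner $A_c$ can be completed to a flag of abaci, in such a way that the flags decrease with $c$ and satisfy suitable boundary conditions (Section \ref{secframes}).
\item Zigzags compute the smallest possible member of charge $k$ in such a completion. Condition (Z) ensures that it exists on each runner, and (P) that it stays bounded (Section \ref{secproof1}).
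\item We let $c$ vary over $\RR$ and integrate the flags against the weighting. The resulting functions turn out to be the optimal values of a maximization problem on tableaux (Section \ref{secprices}). The optimal tableaux give the monomial (Section \ref{secproof2}).
\end{itemize}

\section{Threads and frames}\label{secframes}

\subsection{Definition and stability}

\begin{Def}
A \emph{thread of charge $k$} for $\ula$ is a sequence $(B_c)_{c\in\ZZ}$ of abaci of charge $k$ such that:
\begin{itemize}
\item $B_c\ge B_{c+1}$ for all $c$;
\item $B_c$ and $A_c$ are nested for all $c$;
\item $B_c=O_k$ for $c\gg0$, and $B_c$ has a constant value $B_{-\infty}$ for $c\ll0$.
\end{itemize}
A \emph{frame} for $\ula$ is a family of threads $(B^k_c)_c$, one for each charge $k\in\ZZ$, such that $B^k_c\subset B^{k+1}_c$ and $B^{k+e}_{c+l}=B^k_c+e$.
\end{Def}

\begin{lemma}\label{flip}
Let $\umu$ be obtained from $\ula$ by adding or removing a free $j$-node $\gamma$. If $\ula$ has a thread of charge $k$, so does $\umu$. If $\ula$ has a frame, so does $\umu$.
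\end{lemma}

\begin{proof}
For each $x\equiv j$, read the signature at $x$ and define an interval $I_x$ of runners, endpoints included, as follows. In the case of a removal, $I_x$ goes from the runner of $\gamma$ to the runner of the next letter, which is $\sA$, or to $+\infty$ if there is no next letter. We then put $\pi_x=\pi_x^-$. In the case of an addition, $I_x$ goes from the runner of the previous letter, which is $\sR$, or from $-\infty$ if there is none, to the runner of $\gamma$. We then put $\pi_x=\pi_x^+$.

Let $\Pi_c$ be the product of the $\pi_x$ with $x\equiv j$ and $c\in I_x$. Since $e\ge2$, these operators act on disjoint pairs of positions. The periodic abacus of $\umu$ is $(\Pi_cA_c)_c$. Let $(B_c)$ be a thread for $\ula$. We claim that $(\Pi_cB_c)$ is a thread for $\umu$.

Nestedness is preserved by \S\ref{pi}. The inequality $\Pi_cB_c\ge\Pi_{c+1}B_{c+1}$ need only be checked at $x\equiv j$, and the values of the functions $r$ at $x\pm1$ have not changed. If $c$ and $c+1$ are both outside $I_x$ there is nothing to prove. If both are in $I_x$, use \eqref{eqpi}. Suppose that exactly one is in $I_x$. Applying $\pi_x^-$ to $B_{c+1}$ or $\pi_x^+$ to $B_c$ does no harm. If $\pi_x^-$ is applied to $B_c$ only, then $x$ is addable for $A_c$, hence not removable for $B_c$, and nothing changes. If $\pi_x^+$ is applied to $B_{c+1}$ only, then $x$ is removable for $A_{c+1}$, hence not addable for $B_{c+1}$, and again nothing changes.

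The abacus $O_k$ has no removable position and only one addable position, and in the case of an addition $I_x$ is bounded above. So $\Pi_cB_c=O_k$ for $c\gg0$. Only finitely many $\pi_x$ move $B_{-\infty}$, so $\Pi_cB_c$ is constant for $c\ll0$. This proves the claim. The assertion on frames follows, because $\Pi_c$ preserves inclusions and $I_{x+e}=I_x+l$.
\end{proof}

\subsection{Frames and Uglov multipartitions}

\begin{lemma}\label{start}
Suppose that $\lambda^p\neq\emptyset$ and that $\ula$ has a thread of charge $s_p$. Then some signature of $\ula$ begins with $\sR$.
\end{lemma}

\begin{proof}
Choose such a thread for which $B_{-\infty}$ has as few nodes as possible. Since $B_{-\infty}\ge B_p=A_p$, some $x$ is removable for $B_{-\infty}$. Suppose that the signature read at $x$ does not begin with $\sR$. Apply $\pi_x^-$ to all the $B_c$ down to the runner of the first letter, inclusive, or to all the $B_c$ if the signature is empty. On these runners $\pi_x^-A_c=A_c$. As in the previous proof we obtain a thread for $\ula$, and $B_{-\infty}$ has lost a node. This is a contradiction.
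\end{proof}

\begin{Prop}\label{frames}
The following are equivalent: {\rm(i)} $\ula$ is Uglov; {\rm(ii)} $\ula$ is staggered; {\rm(iii)} $\ula$ has a frame; {\rm(iv)} $\ula$ has a thread of each charge.
\end{Prop}

\begin{proof}
The family $B^k_c=O_k$ is a frame for $\uem$. By Remark \ref{free} and Lemma \ref{flip}, each of (i) and (ii) implies (iii), which implies (iv). If $\ula\ne\uem$ satisfies (iv), some signature begins with $\sR$ by Lemma \ref{start}. Thus $\ula$ has a good node and admits a staggered step. Both the removal of this node and this step preserve (iv), so (i) and (ii) follow by induction on the rank.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{secproof1}

Proposition \ref{frames} and Lemma \ref{flip} give the equivalence of (a) and (b) and the last assertion. It remains to show that $\ula$ has a thread of each charge if and only if (Z) and (P) hold. Let $Z^k_c(y)\in\ZZ\cup\{+\infty\}$ be the supremum of the scores of the $k$-zigzags from $(y,c)$. Condition (Z) says that $Z^{s_c}_{c+1}\le r_c$ for all $c$.

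\subsection{Necessity of the two conditions}

\begin{lemma}\label{bound}
Let $B_c\ge B_{c+1}\ge\cdots$ be abaci of charge $k$ such that $B_i$ and $A_i$ are nested for all $i\ge c$. Then $Z^k_c\le r_{B_c}$.
\end{lemma}

\begin{proof}
A zigzag moves right on runner $i$ only if $A_i\subset B_i$, and left only if $B_i\subset A_i$. Hence
\[
r_i(y_i)-r_i(y_{i+1})\le r_{B_i}(y_i)-r_{B_i}(y_{i+1})\le r_{B_i}(y_i)-r_{B_{i+1}}(y_{i+1}).
\]
Add these inequalities and use $\rho_k\le r_{B_q}$.
\end{proof}

\begin{Prop}
If $\ula$ has a thread of each charge, then {\rm(Z)} and {\rm(P)} hold.
\end{Prop}

\begin{proof}
A thread of charge $s_p$ satisfies $B_{p+1}\le B_p=A_p$, so Lemma \ref{bound} gives (Z).

Suppose that $x\mapsto c(x)$ is a period. Since $s_{c(x)}\to-\infty$ as $x\to-\infty$, there is $x_0$ such that $s_{c(x)}\le k:=s_{c(x_0)}$ for all $x\le x_0$. Take a thread of charge $k$ and put $o_c=o_{B_c}$. For $x<x_0$ we have $x\in A_{c(x)}\subset B_{c(x)}$, whence
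\[
o_{c(x)}(x)=o_{c(x)}(x+1)\ge o_{c(x+1)}(x+1).
\]
Also $o_{c(x_0)}(x_0)\ge1$, because $B_{c(x_0)}=A_{c(x_0)}$. Therefore $o_{B_{-\infty}}(x)\ge o_{c(x)}(x)\ge1$ for all $x\le x_0$. This is impossible for an abacus.
\end{proof}

\subsection{Sufficiency of the two conditions}

\begin{Prop}
If {\rm(Z)} and {\rm(P)} hold, then for each $k$ there is a thread of charge $k$ with $r_{B_c}=Z^k_c$.
\end{Prop}

\begin{proof}
\emph{Step 1. We have $Z^k_c\le Z^{k+1}_c\le Z^k_c+1$.} A $k$-zigzag which uses no runner of charge $k$ is a $(k+1)$-zigzag, and its score as such is at least as large. Otherwise let $i$ be the first runner of charge $k$ that it uses. By (Z), the part of the score collected from runner $i$ onwards is at most $r_i(y_i)$. Replace this part by a single move far to the right on runner $i$, which scores $r_i(y_i)$. The result is a $(k+1)$-zigzag, and the first inequality follows.

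Similarly, a $(k+1)$-zigzag which uses no runner of charge $k+1$ is a $k$-zigzag, and its score drops by at most $1$. Otherwise let $i$ be the first such runner. Replace the part from runner $i$ onwards, which scores at most $r_i(y_i)$, by a single move far to the left. In a $k$-zigzag this ending scores $r_i(y_i)-1$. This proves the second inequality. Combining both with (Z), we get
\begin{equation}\label{feas}
Z^k_{c+1}\le r_c+\max(0,k-s_c)\qquad\text{for all }k,c.
\end{equation}

\emph{Step 2. Fix $k$. Then $Z_c:=Z^k_c$ equals $r_{B_c}$ for an abacus $B_c$ of charge $k$ nested with $A_c$, and $B_c\ge B_{c+1}$.} For $c\gg0$ we have $O_k\subset A_i$ for all $i\ge c$, so $Z_c=\rho_k$ by Lemma \ref{bound}. We continue by descending induction on $c$. By definition,
\[
Z_c(y)=r_c(y)+\max_{y'}\bigl(Z_{c+1}(y')-r_c(y')\bigr),
\]
where $y'$ is subject to $(s_c-k)(y-y')\ge0$. In particular $Z_c\ge Z_{c+1}$. The function $Z_{c+1}-r_c$ equals $k-s_c$ far to the left and $0$ far to the right. By \eqref{feas} it never exceeds the larger of these two values. It follows that $Z_c(y)=k-y$ for $y\ll0$, that $Z_c(y)=0$ for $y\gg0$, and that $Z_c=r_c$ if $s_c=k$. Let $\chi$ be the indicator function of $A_c$. In the two other cases we have
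\begin{align}
Z_c(y)&=\max\bigl(Z_{c+1}(y),\,Z_c(y+1)+\chi(y)\bigr)&&\text{if }s_c<k,\label{rec1}\\
Z_c(y+1)&=\max\bigl(Z_{c+1}(y+1),\,Z_c(y)-\chi(y)\bigr)&&\text{if }s_c>k.\label{rec2}
\end{align}
Since $Z_{c+1}(y)-Z_{c+1}(y+1)\in\{0,1\}$ and $Z_c\ge Z_{c+1}$, the difference $Z_c(y)-Z_c(y+1)$ lies in $[\chi(y),1]$ in the first case and in $[0,\chi(y)]$ in the second. This proves Step 2.

\emph{Step 3. The sequence $B_c$ is constant for $c\ll0$.} Choose $c_0$ with $s_c<k$ for all $c\le c_0$. By \eqref{rec1}, for $c\le c_0$ the largest bead of $B_c$ is at most the largest element of $B_{c+1}\cup A_c$. So the beads of all the $B_c$ have a common upper bound. Put $o_c=o_{B_c}$. Then $o(y)=\max_c o_c(y)$ is a non-decreasing function with values in $\ZZ_{\ge0}$. It has a constant value $m$ on a half-line $y\le y_0$, and we may take $y_0\le k$. If $m=0$, the $B_c$ range over a finite set, and the monotone sequence stabilizes.

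Suppose that $m>0$. For $y\le y_0$, let $c(y)$ be the largest $c$ such that $o_c(y)=m$. It exists because $o_c(y)=0$ for $c\gg0$. The map $y\mapsto c(y)$ is non-decreasing. It tends to $-\infty$ with $y$, since each $o_c$ vanishes far to the left. Take $y<y_0$ so small that $c=c(y)\le c_0$. From $o_c(y)=o_c(y+1)=m$ we get $Z_c(y)=Z_c(y+1)+1$, and from the maximality of $c$ we get $Z_c(y)>Z_{c+1}(y)$. So \eqref{rec1} gives $y\in A_c$. Moreover $A_c\subset B_c$ has a hole to the left of $y$.

Thus, for $y\ll0$, the integer $y$ is the content of a node of $\lambda^{c(y)}$. Hence $y-s_{c(y)}$ is bounded, and so is $ly-e\,c(y)$. Consequently there are arbitrarily small $y$ with $c(y+e)\le c(y)+l$. For such a $y$, the values $c(y)\le\dots\le c(y+e-1)$ extend periodically to a period. This contradicts (P).
\end{proof}

\begin{Rem}
Formulas \eqref{rec1} and \eqref{rec2} give a finite test for (Z). For each $p$, start with $\rho_{s_p}$ on a sufficiently low runner and sweep upwards once, as far as runner $p+1$.
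\end{Rem}

\section{Priced words}\label{secprices}

In this section we fix a rank $n$ and a weighting $d$. We construct families of piecewise affine functions in two ways, from words and from frames, and we show that every family of the second kind is of the first kind.

\subsection{Interpolation of the weighting}

\begin{abs}\label{interp}
Only finitely many cells can contain a node of an $l$-partition of rank $n$. After changing $d$ on other cells, we may assume that $d(x,c)\to-\infty$ as $c\to+\infty$, for each $x$.

Choose negative real numbers $\theta(x,c)$, one for each cell, linearly independent over $\QQ$, with $|\theta(x,c)|$ smaller than both $d(x,c-1)-d(x,c)$ and $d(x,c)-d(x,c+1)$. Extend $d(x,\cdot)$ to a continuous function on $\RR$ which has slope $\theta(x,c)$ on $[c-\frac14,c+\frac14]$ and is affine on $[c+\frac14,c+\frac34]$. The function $d(x,\tau)$ is strictly decreasing in $\tau$ and satisfies $d(x+e,\tau+l)=d(x,\tau)$.

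All the real functions of $\tau$ below are continuous and piecewise affine, with a locally finite set of breakpoints. A prime denotes the right derivative in $\tau$.
\end{abs}

\begin{abs}
Let $h=(h_k)_{k\in\ZZ}$ be a family of such functions, each vanishing for $\tau\gg0$. Put
\[
\Gamma_kh=d(k,\cdot)+h_{k-1}+h_{k+1}-2h_k .
\]
For $j\in\ZZ/e\ZZ$ and $\eta\in\RR$, define a new family $P_{j,\eta}h$ by
\[
(P_{j,\eta}h)_k(\tau)=
\begin{cases}
h_k(\tau)+\max\Bigl(0,\ \max\limits_{\sigma\ge\tau}\Gamma_kh(\sigma)-\eta\Bigr)&\text{if }k\equiv j,\\
h_k(\tau)&\text{otherwise.}
\end{cases}
\]
\end{abs}

\subsection{The functions attached to a word}

\begin{abs}\label{tab}
A \emph{priced word} is a sequence $w=((j_1,\eta_1),\dots,(j_M,\eta_M))$ of elements of $\ZZ/e\ZZ\times\RR$. A \emph{$w$-tableau of charge $k$} is a filling $T$ of a partition $\nu$ of charge $k$, possibly empty, by elements of $\{1,\dots,M\}$. It must increase strictly along rows and columns, and a node with entry $i$ must have residue $j_i$. There are finitely many of them. Put
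\[
v_T(\tau)=\sum_{\gamma\in\nu}\bigl(d(\cont\gamma,\tau)-\eta_{T(\gamma)}\bigr),\qquad H^w_k(\tau)=\max_Tv_T(\tau),
\]
where $T$ runs over the $w$-tableaux of charge $k$. We say that $T$ is \emph{optimal at $\tau$} if it attains this maximum.

We shall use two elementary facts. First, if $T$ is optimal at $\tau$ and both $v_T$ and $H_k^w$ are differentiable there, their derivatives agree. Second, extend tableaux by $+\infty$ outside their shapes. The entrywise minimum $T\wedge U$ and maximum $T\vee U$ of two $w$-tableaux of charge $k$ are $w$-tableaux. Their shapes are respectively the union and the intersection of the two shapes, and
\begin{equation}\label{lattice}
v_{T\wedge U}+v_{T\vee U}=v_T+v_U .
\end{equation}
This is a simple case of the cell transfer of \cite{LP}.
\end{abs}

\begin{Prop}\label{pitman}
If $\bar w$ is obtained by putting $(j,\eta)$ in front of $w$, then $H^{\bar w}=P_{j,\eta}H^w$.
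\end{Prop}

\begin{proof}
Write $H=H^w$ and give the new letter the number $0$. This entry can occur only in the corner $(1,1)$, so nothing changes if $k\not\equiv j$. Let $k\equiv j$. Call a $\bar w$-tableau of charge $k$ \emph{marked} if it contains $0$. Compute its value with $\eta_0=0$, and let $H^*$ be the maximum of these values. Then $H^{\bar w}_k=\max(H_k,H^*-\eta)$. Put $D=H^*-H_k$ and $F=\Gamma_kH$. We have to show that
\begin{equation}\label{runmax}
D(\tau)=\max_{\sigma\ge\tau}F(\sigma).
\end{equation}
Call $\tau$ \emph{regular} if $H_k$, $H^*$ and the finitely many functions $d(x,\cdot)$ involved in them are differentiable at $\tau$. The other points form a locally finite set.

\emph{(1) $D=F$ for $\tau\gg0$.} Indeed, for such $\tau$ we have $H_k=H_{k\pm1}=0$ and $H^*=d(k,\cdot)$.

\emph{(2) $D$ is non-increasing.} Let $T$ and $U$ attain $H_k$ and $H^*$ at a regular point. Then $T\vee U$ is unmarked and $T\wedge U$ is marked. By \eqref{lattice} they also attain $H_k$ and $H^*$. The shape of the second contains that of the first, and $d'<0$, so $D'\le0$.

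\emph{(3) $D\ge F$, and $D'=0$ at each regular point where $D>F$.} Fix $\tau$, a real number $z>1$ and an integer $N>M+2$. Consider a Euclidean space with orthonormal basis $\epsilon_{k-N},\dots,\epsilon_{k+N}$. Let $g_i$ be the linear map which sends $\epsilon_{x-1}$ to $\epsilon_{x-1}+z^{d(x,\tau)-\eta_i}\epsilon_x$ for $x\equiv j_i$, $k-N<x\le k+N$, and fixes the other basis vectors. Put $g=g_M\cdots g_1$ and
\[
\omega=g\epsilon_{k-N}\wedge\dots\wedge g\epsilon_{k-2},\qquad u=g\epsilon_{k-1},\qquad u^*=z^{d(k,\tau)}g\epsilon_k .
\]
Represent a partition by the wedge, in increasing order, of the $\epsilon_x$ for its beads $x\ge k-N$. On such wedges $g_i$ adds an arbitrary set of addable $j_i$-nodes, with the corresponding powers of $z$ and without signs. Therefore the four vectors
\[
\omega,\qquad \omega\wedge u,\qquad \omega\wedge u^*,\qquad z^{-d(k,\tau)}\,\omega\wedge u\wedge u^*
\]
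are the sums $\sum_Tz^{v_T(\tau)}\operatorname{shape}(T)$ over, respectively, the $w$-tableaux of charge $k-1$, those of charge $k$, the marked tableaux, and the $w$-tableaux of charge $k+1$. Projecting $u$ and $u^*$ onto the orthogonal complement of the factors of $\omega$ gives the identity
\[
\|\omega\wedge u\|^2\,\|\omega\wedge u^*\|^2=\|\omega\|^2\,\|\omega\wedge u\wedge u^*\|^2+\langle\omega\wedge u,\omega\wedge u^*\rangle^2 .
\]
All its terms are sums of powers of $z$ with positive coefficients. Let $z\to\infty$ and compare the largest exponents. At $\tau$ we obtain
\[
H_k+H^*=\max\bigl(d(k,\tau)+H_{k-1}+H_{k+1},\ C\bigr),
\]
where $C$ is the maximum of $v_T+v_U$ over the pairs formed by an unmarked tableau $T$ and a marked tableau $U$ \emph{of the same shape} ($C=-\infty$ if there is no such pair). Hence $D\ge F$. If $D(\tau)>F(\tau)$, then $H_k$ and $H^*$ are attained at $\tau$ by tableaux of the same shape, so $D'(\tau)=0$ if $\tau$ is regular.

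By (2) and (3), $D(\tau)\ge D(\sigma)\ge F(\sigma)$ for all $\sigma\ge\tau$. By (1) there is a smallest $\sigma\ge\tau$ with $D(\sigma)=F(\sigma)$, and by (3) the function $D$ is constant on $[\tau,\sigma]$. This proves \eqref{runmax}.
\end{proof}

\subsection{The functions attached to a frame}

\begin{Def}
A \emph{real frame} is a family $B$ of abaci $B^k(\tau)$ of charge $k$, for $k\in\ZZ$ and $\tau\in\RR$, such that:
\begin{itemize}
\item each $B^k$ is a non-increasing, right-continuous step function of $\tau$, with finitely many jumps, equal to $O_k$ for $\tau\gg0$;
\item $B^k(\tau)\subset B^{k+1}(\tau)$ and $B^{k+e}(\tau+l)=B^k(\tau)+e$.
\end{itemize}
Its \emph{size} is the total number of nodes of $B^0(-\infty),\dots,B^{e-1}(-\infty)$.
\end{Def}

For an abacus $A$, let $[A]_\tau$ be the sum of $d'(\cont\gamma,\tau)$ over its nodes $\gamma$. We define $h^B_k$ to be the continuous function which vanishes for $\tau\gg0$ and has right derivative $[B^k(\tau)]_\tau$. Note that $h^B_{k+e}(\tau+l)=h^B_k(\tau)$.

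\begin{Prop}\label{realize}
For every real frame $B$ there is a priced word $w$ such that $h^B=H^w$.
\end{Prop}

\begin{proof}
If the size is $0$, then $h^B=0$ and the empty word will do. Otherwise we construct a real frame $\widetilde B$ of smaller size and a pair $(j,\eta)$ such that $h^B=P_{j,\eta}h^{\widetilde B}$. The result then follows by induction from Proposition \ref{pitman}. Write $h=h^B$.

\emph{Step 1. Choice of $j$.} For given $k$ and $\tau$, there are exactly two abaci of charge $k$ which contain $B^{k-1}(\tau)$ and are contained in $B^{k+1}(\tau)$. Denote them by $B^-(\tau)<B^+(\tau)$. They are given by
\begin{equation}\label{pm}
r_{B^-}=\max(r_{B^{k-1}},\,r_{B^{k+1}}-1),\qquad r_{B^+}=\min(r_{B^{k-1}}+1,\,r_{B^{k+1}}).
\end{equation}
So both are non-increasing in $\tau$. One of them is $B^k(\tau)$, and it is $B^-(\tau)$ for $\tau\gg0$.

We claim that for some $k$ it is $B^+(\tau)$ when $\tau\ll0$. Let $b_k$ be the element of $B^{k+1}(-\infty)\setminus B^k(-\infty)$, so that $b_{k+e}=b_k+e$. If the claim fails, then $b_{k-1}<b_k$ for all $k$, which forces $b_k=k+m$ for a constant $m$. Then $B^k(-\infty)=O_{k+m}$. Comparing charges gives $m=0$, and the size is $0$. This proves the claim. Fix such a $k$ and let $j$ be its residue.

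\emph{Step 2. Choice of $\eta$.} Put $F=\Gamma_kh$. By \eqref{pm} we have $r_{B^-}+r_{B^+}=r_{B^{k-1}}+r_{B^{k+1}}$. Also $\rho_{k-1}+\rho_{k+1}-2\rho_k$ is the indicator function of $\{k\}$. Hence
\[
F'(\tau)=[B^-(\tau)]_\tau+[B^+(\tau)]_\tau-2[B^k(\tau)]_\tau .
\]
Since $d'<0$, we have $F'>0$ where $B^k=B^+$ and $F'<0$ where $B^k=B^-$. Thus $F$ has finitely many intervals of strict monotonicity, increases for $\tau\ll0$ and decreases for $\tau\gg0$. Define
\[
\eta=\max F,\qquad \widehat F(\tau)=\max_{\sigma\le\tau}F(\sigma),\qquad
S=\{\tau\mid F(\tau)=\widehat F(\tau)\text{ and }B^k(\tau)=B^+(\tau)\}.
\]
The set $S$ is the union of an interval $(-\infty,b)$ and of finitely many bounded intervals $[a',b')$. We have $\widehat F'=F'$ on $S$ and $\widehat F'=0$ elsewhere.

\emph{Step 3. The new frame.} Put $\widetilde B^k(\tau)=B^-(\tau)$ for $\tau\in S$ and $\widetilde B^k(\tau)=B^k(\tau)$ otherwise. Define $\widetilde B$ by periodicity for the other charges congruent to $k$, and put $\widetilde B^i=B^i$ for $i\not\equiv k$. Since $e\ge2$, no two consecutive charges are modified, so the inclusions still hold.

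Let us check that $\widetilde B^k$ is non-increasing across each point $\tau_0$. Since $B^-\le B^+$ and both are non-increasing, the only doubtful case is that where $\widetilde B^k=B^-$ just before $\tau_0$ and $\widetilde B^k(\tau_0)=B^+(\tau_0)$. In this case $\tau_0\notin S$ and $B^k(\tau_0)=B^+(\tau_0)$, so $F(\tau_0)<\widehat F(\tau_0)$. A neighbourhood of $\tau_0$ is then disjoint from $S$, and there $\widetilde B^k=B^k$ is non-increasing. Thus $\widetilde B$ is a real frame. Its size is smaller, because $S$ contains all $\tau\ll0$.

\emph{Step 4. Comparison of the functions.} Put $\widetilde h=h^{\widetilde B}$ and $\varphi=\eta-\widehat F$. The function $\varphi$ is non-negative and non-increasing, and it vanishes for $\tau\gg0$. The derivative of $h_k-\widetilde h_k$ is $-F'$ on $S$ and $0$ elsewhere. Hence $h_k=\widetilde h_k+\varphi$, and $\Gamma_k\widetilde h=F+2\varphi$. For $\sigma\ge\tau$ we get
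\[
\Gamma_k\widetilde h(\sigma)-\eta=F(\sigma)-\widehat F(\sigma)+\varphi(\sigma)\le\varphi(\tau).
\]
If $\varphi(\tau)>0$, then $F$ reaches $\eta>\widehat F(\tau)$ after $\tau$, so there is a smallest $\sigma\ge\tau$ with $F(\sigma)=\widehat F(\tau)$. For this $\sigma$ we have $\widehat F(\sigma)=\widehat F(\tau)$, and equality holds above. In all cases, therefore,
\[
\varphi(\tau)=\max\Bigl(0,\ \max_{\sigma\ge\tau}\Gamma_k\widetilde h(\sigma)-\eta\Bigr).
\]
So $h_k=(P_{j,\eta}\widetilde h)_k$. By periodicity the same holds, with the same $\eta$, for every charge congruent to $k$. The other functions are unchanged.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{secproof2}

\subsection{Construction of the monomial}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
Let $\ula$ be Uglov of rank $n$, and interpolate $d$ as in \S\ref{interp}. By Proposition \ref{frames}, $\ula$ has a frame. Setting $B^k(\tau)=B^k_c$ for $c-\frac12\le\tau<c+\frac12$ gives a real frame. By Proposition \ref{realize}, $h^B=H^w$ for a priced word $w=((j_1,\eta_1),\dots,(j_M,\eta_M))$.

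Let $1\le c\le l$, and let $T$ be a $w$-tableau of charge $s_c$ which is optimal at $\tau=c$. Near this point $v_T$ and $h^B_{s_c}$ are affine, and $B^{s_c}(\tau)=A_c$. If $\nu$ is the shape of $T$, the equality of the slopes reads
\[
\sum_{\gamma\in\nu}\theta(\cont\gamma,c)=\sum_{\gamma\in\lambda^c}\theta(\cont\gamma,c).
\]
By linear independence, $\nu$ and $\lambda^c$ have the same number of nodes of each content, so $\nu=\lambda^c$. By \eqref{lattice}, the optimal tableaux are stable under $\wedge$. Let $T_c$ be the smallest one.

Let $a_i$ be the total number of entries $i$ in $T_1,\dots,T_l$. By \S\ref{fock}, the coefficient of $\umu$ in $f_{j_M}^{(a_M)}\cdots f_{j_1}^{(a_1)}\uem$ is the number of tuples $(U_1,\dots,U_l)$, where $U_c$ is a $w$-tableau of charge $s_c$ and shape $\mu^c$, which contain each entry $i$ exactly $a_i$ times in total. For such a tuple,
\[
d(\umu)-\sum_ia_i\eta_i=\sum_{c=1}^lv_{U_c}(c)\le\sum_{c=1}^lv_{T_c}(c)=d(\ula)-\sum_ia_i\eta_i .
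\]
So $d(\umu)\le d(\ula)$. In case of equality each $U_c$ is optimal, so it has shape $\lambda^c$ and $U_c\ge T_c$ entrywise. The two tuples have the same sum of entries, so they coincide. This proves (b).
\end{proof}

\subsection{The converse}

For $\ula$ Uglov, let $m_d(\ula)$ denote a monomial as in Theorem \ref{main2}(b).

\begin{lemma}\label{echelon}
For each $d$, the $m_d(\ula)$ of rank $n$ form a basis of $V_n$. There is also a basis $E(\ula)$ of $V_n$, indexed by the Uglov $l$-partitions and independent of $d$, such that $E(\ula)-\ula$ is a combination of non-Uglov $l$-partitions $\umu\lhd_\bs\ula$.
\end{lemma}

\begin{proof}
The $m_d(\ula)$ are linearly independent by triangularity, so they form a basis by \eqref{dim}. Expanding a non-zero vector of $V_n$ in this basis, we see that its terms with the largest value of $d$ are Uglov. Hence the projection of $V_n$ to the span of the Uglov $l$-partitions of rank $n$ is injective, and so bijective. Let $E(\ula)$ be the preimage of $\ula$. Its only Uglov term is $\ula$, so each other term $\umu$ satisfies $d(\umu)<d(\ula)$. This holds for every $d$, so $\umu\lhd_\bs\ula$ by \S\ref{dom}.
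\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main2}]
Assertion (b) implies (c) by \S\ref{dom}. Every $u\in V_n$ equals $\sum u_\ula E(\ula)$, where $u_\ula$ is the coefficient in $u$ of the Uglov $l$-partition $\ula$. So each non-Uglov term of $u$ is strictly dominated by another term of $u$. Thus (c) implies (a). The last assertion follows because $\prec_\bs$ is given by a weighting.
\end{proof}

\section{A consequence and a counterexample}

\subsection{An LLT algorithm for every multicharge}

\begin{abs}
We recall the following facts on the quantized Fock space over $\QQ(v)$ from \cite[Ch.~6]{GJ}. The vector $f_j^{(a)}\ula$ has the same terms as in \S\ref{fock}, each with a power of $v$ as coefficient. This coefficient is $1$ when the added nodes are the first $a$ letters of the $j$-signature of $\ula$. The span of the monomials carries an involution $u\mapsto\overline u$, semilinear for $v\mapsto v^{-1}$, which fixes the monomials. It has a \emph{canonical basis} $G(\ula)$, indexed by the Uglov $l$-partitions, such that $\overline{G(\ula)}=G(\ula)$ and all the coefficients of $G(\ula)-\ula$ lie in $v\ZZ[v]$.
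\end{abs}

\begin{Cor}\label{llt}
In the quantized Fock space, the coefficient of $\ula$ in $m_d(\ula)$ is $1$, and
\[
m_d(\ula)=G(\ula)+\sum_{d(\umu)<d(\ula)}b_\umu\,G(\umu),\qquad b_\umu=\overline{b_\umu}\in\ZZ[v,v^{-1}].
\]
\end{Cor}

\begin{proof}
By Theorem \ref{main2} and positivity, $m_d(\ula)$ is $v^\kappa\ula$ plus terms with a smaller value of $d$, for some $\kappa\in\ZZ$. So Lemma \ref{echelon} holds over $\QQ(v)$ with the same proof. The vectors of $V_n$ all of whose terms $\umu$ satisfy $d(\umu)<d(\ula)$ form a subspace spanned by monomials, hence stable under the involution. It contains $m_d(\ula)-v^\kappa E(\ula)$. It follows that the coefficient of $\ula$ in $\overline{E(\ula)}$ is $v^{2\kappa}$. Thus $\kappa$ depends only on $\ula$, and not on $d$ or on the monomial.

We prove that $\kappa=0$ by induction on the rank. Let $\ula'$ be obtained from $\ula$ by a staggered step which removes $a$ nodes of residue $j$. Choose $x_0\equiv j$, and take the order $\prec$ of \S\ref{lex} given by $\iota(x,c)=ec-x$ for $x_0-1\le x<x_0-1+e$. Cut the list of cells into blocks: the adjacent pairs $(x_0,c),(x_0-1,c)$, and singletons. Suppose that $\umu'\preceq\ula'$, and that $\umu\succeq\ula$ is obtained by adding $a$ nodes of residue $j$ to $\umu'$. We claim that $\umu'=\ula'$ and $\umu=\ula$.

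Assume that both equalities hold before a given block. On this block we then have $\umu'\preceq\ula'\preceq\ula\preceq\umu$. If $\umu$ and $\umu'$ agree there, all four agree. Otherwise the block is a pair on which $\umu'$ reads $\sA$ and $\umu$ reads $\sR$, and fewer than $a$ nodes have been added before it. Then $\ula'$, which lies between them, has a letter on this block, and it is one of its first $a$ letters. So $\ula'$ reads $\sA$ and $\ula$ reads $\sR$. This proves the claim. For the corresponding weighting $d$, the monomial $f_j^{(a)}m_d(\ula')$ is therefore $\ula$ plus smaller terms, and $\kappa=0$.

Now let $d$ be arbitrary and write $G(\ula)=\sum c_\umu m_d(\umu)$, so that $\overline{c_\umu}=c_\umu$. If $d(\umu)$ is maximal subject to $c_\umu\ne0$, then $c_\umu$ is the coefficient of $\umu$ in $G(\ula)$. This forces $\umu=\ula$ and $c_\ula=1$. Both bases are thus unitriangular, with coefficients in $\ZZ[v,v^{-1}]$, and the formula follows.
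\end{proof}

The $b_\umu$ are found one after the other, by decreasing values of $d$, from the condition that the coefficient of $\umu$ in $G(\ula)$ lies in $v\ZZ[v]$. This is the elimination procedure of \cite{LLT}. Monomials on which to run it were known in the FLOTW case \cite{J04,GJ}, in the Kleshchev case \cite{J18} and for $l=2$ \cite{J19}. See \cite{Fa} for a different algorithm.

\subsection{The dominance order cannot replace the weighting}

The monomial in Theorem \ref{main2}(b) depends on $d$. By \S\ref{dom}, one monomial suits all $d$ exactly when $\ula$ dominates all its terms. We now show that such a monomial need not exist.

Let $l\ge8$. Choose $\bs$ with $s_c-s_{c+1}\ge28$ for $1\le c<l$ and
\[
(s_1,\dots,s_8)\equiv(-1,0,0,-1,-1,1,0,0)\pmod e .
\]
Put $\ula=(\beta,\alpha,(1),\beta,\emptyset,\emptyset,(1),\emptyset,\dots,\emptyset)$, where
\[
(\alpha,\beta)=
\begin{cases}
((2,2),\ (2))&\text{if }e\ge4,\\
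((4,2),\ (2))&\text{if }e=3,\\
((3,2,1),\ (2,1))&\text{if }e=2.
\end{cases}
\]
The rank $n$ is at most $14$, so signatures are read component by component and we are in the Kleshchev case.

\begin{Prop}\label{counter}
The $l$-partition $\ula$ is Uglov. Every vector $f_{i_n}\cdots f_{i_1}\uem$ in which $\ula$ occurs has a term $\umu$ such that
\[
|\mu^1|+\dots+|\mu^m|>|\lambda^1|+\dots+|\lambda^m|
\]
for some $m\in\{1,3,6\}$. In particular $\umu$ is not dominated by $\ula$, either for $\unlhd_\bs$ or for the usual dominance order.
\end{Prop}

\begin{proof}
Staggered steps of residues $0,-1,1,0$ (of residues $0,1,0$ if $e=2$) reduce $\ula$ to $\uem$. Each of them removes all the removable nodes of its residue. So $\ula$ is Uglov.

The terms of $f_{i_n}\cdots f_{i_1}\uem$ are the shapes of the standard tableaux in which each entry $a$ lies in a node of residue $i_a$. Take such a tableau of shape $\ula$. Let $Q_1$ and $Q_4$ be its components $1$ and $4$, and let $q$ be the corner entry of $Q_4$. The other entries of $Q_4$, at most two in number, have residue $0$. Let $u$ and $u'$ be the entries of components $3$ and $7$. Cut component $2$ into its corner entry $p$, the rest $L$ of its first row, and the remaining rows $Q_2$. The corner of $Q_2$ has residue $-1$, and the first entry $t$ of $L$ has residue $1$. We rearrange the entries without changing their residues.
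\begin{itemize}
\item If $u<q$, move the first column of $Q_4$ below $u$ in component $3$, and move the remaining entry of $Q_4$ to component $8$. The inequality holds for $m=3$.
\item If $q<u<t$, fill component $1$ with the single row $(q,u,L)$. Put $Q_1$ in component $4$ and $Q_2$ in component $5$. At most four entries are left, all of residue $0$. Put them one by one in components $2,3,7,8$. The inequality holds for $m=1$.
\item If $t<u$, put $Q_2$ in component $5$, and fill component $6$ with the first row $L$ and the second row $(u)$. Leave $p$ alone in component $2$ and move $u'$ to component $3$. All the entries now lie in the first six components, so the inequality holds for $m=6$.
\end{itemize}
In each case the result is a standard tableau with the same residue sequence. Finally, $|\mu^1|+\dots+|\mu^m|$ counts the nodes whose content exceeds a fixed bound. It is thus a sum of $e$ values of $N_\umu$, so $\umu\unlhd_\bs\ula$ fails as well.
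\end{proof}

\begin{Rem}
For $l=1$ the ladder monomials of \cite{LLT} are triangular for the dominance order. We have not determined the smallest level in which this property fails.
\end{Rem}

\end{document}
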